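\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the convergence rates for periodic\\
Stokes systems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Q.~Xu's convergence rates for Stokes systems with
symmetric, bounded measurable, periodic coefficients in a Lipschitz domain. The
rates are $O(\e\ln(r_0/\e))$ for the velocity in $L^2$, $O(\e^{1/2})$ for the
corrected pressure, and $O(\e)$ for the velocity in $L^p$ when the homogenized
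solution is in $H^2$. The last one is obtained for all $p<\frac{2d}{d-2}$, which
goes beyond Xu's exponent $\frac{2d}{d-1}$. The boundary estimates come from
comparing a solution with one of its translates. We use no layer potentials or
maximal functions, and the adjoint problem is never homogenized. Xu's theorem also
asserts an $O(\e)$ rate for the pressure when $d=2$. We show by an example that
this assertion is false.
\end{abstract}

\section{Introduction and main results}

Quantitative homogenization of Stokes systems was developed in smooth domains by
S.~Gu and Z.~Shen \cite{GS,Gu}, and was carried over to Lipschitz domains by
Q.~Xu \cite{Xu}. The purpose of this paper is to give a short proof of the main
result of the latter work, the theorem on convergence rates
\cite[Theorem 1.1]{Xu}. We do not discuss its application to $W^{1,p}$ estimates.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain of diameter $r_0$.
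For $\e>0$ put $\cL_\e=-\dv(A(x/\e)\nabla)$, and let
$\cL_0=-\dv(\widehat A\nabla)$ be the homogenized operator. For $\e\ge0$ we study
\[
(\mathbf{DS}_\e)\quad\left\{
\begin{aligned}
\cL_\e u_\e+\nabla p_\e&=F&&\text{in }\Omega,\\
\dv u_\e&=h&&\text{in }\Omega,\\
u_\e&=g&&\text{on }\partial\Omega.
\end{aligned}\right.
\]
The coefficient $A=(a_{ij}^{\alpha\beta})$ is real, measurable, elliptic, periodic
and symmetric:
\begin{gather}
\mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2
 \qquad(\xi\in\R^{d\times d}),\label{a:1}\\
A(y+\nu)=A(y)\qquad(\nu\in\mathbb Z^d),\label{a:2}\\
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}.\label{a:3}
\end{gather}
With $n$ the outer unit normal, the data are required to satisfy
\begin{equation}\label{a:4}
\int_\Omega h\,dx=\int_{\partial\Omega}n\cdot g\,dS .
\end{equation}

\begin{thm}[Convergence rates]\label{thm:main}
Assume \eqref{a:1}--\eqref{a:4}, and suppose that
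\[
K:=\|F\|_{L^2(\Omega)}+\|h\|_{H^1(\Omega)}+\|g\|_{H^1(\partial\Omega)}<\infty .
\]
Then the weak solutions of $(\mathbf{DS}_\e)$ and $(\mathbf{DS}_0)$ satisfy
\begin{equation}\label{r:L2}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\ln(r_0/\e)\,K\qquad(0<\e\le r_0/2)
\end{equation}
and
\begin{equation}\label{r:p}
\|p_\e-p_0-\pi(\cdot/\e)S_\e(\psi_{2\e}\nabla u_0)\|_{L^2(\Omega)/\R}
\le C\e^{1/2}K .
\end{equation}
If in addition $u_0\in H^2(\Omega;\R^d)$, then
\begin{equation}\label{r:Lp}
\|u_\e-u_0\|_{L^p(\Omega)}\le C_p\,\e\,\|u_0\|_{H^2(\Omega)}
\qquad\text{for }1\le p<\frac{2d}{d-2},
\end{equation}
that is, for all finite $p$ when $d=2$. Here $C$ depends only on $\mu,d,\Omega$,
and $C_p$ also on $p$.
\end{thm}

In \eqref{r:p}, $\pi$ is the pressure corrector defined in \eqref{cell}. The
operator $S_\e$ is convolution with $\e^{-d}\zeta(\cdot/\e)$, for a fixed
$\zeta\in C_0^\infty(B(0,1/2))$ of integral one. The cut-off $\psi_{2\e}$ is
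described at the end of this section.

Xu's theorem consists of \eqref{r:L2}, \eqref{r:p}, the estimate \eqref{r:Lp} for
$p=\frac{2d}{d-1}$, and two further assertions for $d=2$. These are \eqref{r:Lp}
for all finite $p$, and
\begin{equation}\label{false}
\|p_\e-p_0-\pi(\cdot/\e)\nabla u_0\|_{L^2(\Omega)/\R}\le C\e\|u_0\|_{H^2(\Omega)} .
\end{equation}
Thus Theorem \ref{thm:main} contains every assertion except \eqref{false}, and
this one is not true.

\begin{thm}[Optimality of the pressure rate]\label{thm:ex}
Let $\Omega=(0,1)^2$, $F=0$, $h=0$ and $g=(0,x_1)$, so that $u_0=(0,x_1)$ and
$p_0=0$. There are a smooth $A$ satisfying \eqref{a:1}--\eqref{a:3} and a constant
$c>0$ such that the left-hand sides of \eqref{r:p} and \eqref{false} are at least
$c\,\e^{1/2}$ whenever $1/\e$ is an integer.
\end{thm}

The two-dimensional argument in \cite[Section 5]{Xu} treats the
$H^{1/2}(\partial\Omega)$ norm of $\e\chi(\cdot/\e)\nabla u_0$ as $O(\e)$, which
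overlooks the oscillation of $\chi(\cdot/\e)$. The velocity estimate for $d=2$ is
derived there from the same step, but it is correct by Theorem \ref{thm:main}. The
dependence of its constant on $p$, which is not recorded in \cite{Xu}, cannot be
avoided (Remark \ref{rem:p}).

Like the proof in \cite{Xu}, ours starts from a smoothed two-scale expansion
\cite{ZP,Shen} and ends with a duality argument \cite{Su,Shen}, in which the
distance to the boundary serves as a weight \cite{KLS,Xu2}. It is simpler in three
respects.

The first concerns the adjoint solution. In \cite{Xu}, as in \cite{Shen,Xu2}, this
solution is controlled near $\partial\Omega$ by homogenizing it as well. In
\cite{Xu} that takes a second two-scale expansion, two duality lemmas and
Calder\'on--Zygmund estimates. Later work on elliptic systems \cite{WXZ,WX} uses
weighted Calder\'on--Zygmund estimates for the oscillating operator. We only compare
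the adjoint solution with its translate by a period (Lemma \ref{lem:adj}). The use
of such differences in Rellich estimates is due to C.~Kenig and Z.~Shen
\cite{KS1,KS2}, and the variational form of the argument is close to that of
G.~Savar\'e \cite{Sa}. What we add is that the comparison may be localized by any
Lipschitz weight. A constant weight gives \eqref{r:L2}. The distance to the support
of the force gives \eqref{r:Lp}, in all dimensions at once and without any
regularity theory for the correctors.

The second concerns $u_0$. Its boundary layer estimate is deduced in \cite{Xu} from
the nontangential maximal function estimates that E.~Fabes, C.~Kenig and G.~Verchota
\cite{FKV} obtained by layer potentials for the classical Stokes operator. We prove
the layer estimate directly, for a general symmetric $\widehat A$, from the same
translation inequality and a Rellich identity for a vertical primitive of the
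solution (Lemma \ref{lem:u0}). The idea of using primitives in Rellich identities
comes from the work of J.~Pipher and G.~Verchota \cite{PV} on higher order equations.

The third is that our expansion preserves the divergence exactly, by the classical
device of skew-symmetric potentials (see \cite{JKO}). No pressure then appears in
the duality identity, and no auxiliary Stokes cell problem is needed.

Section 2 lists the standard facts that we quote and proves the translation
inequality. Sections 3, 4 and 5 establish \eqref{r:p}, \eqref{r:L2} and
\eqref{r:Lp}, in this order. Section 6 contains the counterexample. The following
notation is used throughout.

\begin{itemize}
\item Repeated indices are summed. We write
$(\nabla v)_i^\alpha=\partial_iv^\alpha$,
$(A\xi)_i^\alpha=a_{ij}^{\alpha\beta}\xi_j^\beta$ and
$(\dv f)^\alpha=\partial_if_i^\alpha$. The identity matrix is $I$, and
$e_1,\dots,e_d$ are the coordinate vectors.
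\item $Y=[0,1)^d$, and $V^\e(x)=V(x/\e)$ for a periodic function $V$.
\item $\|q\|_{L^2(\Omega)/\R}=\inf_{c\in\R}\|q-c\|_{L^2(\Omega)}$.
\item $\delta(x)=\dist(x,\partial\Omega)$ and
$\Omega_t=\{x\in\Omega:\delta(x)\le t\}$.
\item $\psi_t$ is a cut-off function that equals $1$ in
$\Omega\setminus\Omega_{2t}$, vanishes outside $\Omega\setminus\Omega_t$, and
satisfies $|\nabla\psi_t|\le C/t$.
\item Constants $C,c>0$ depend only on $\mu,d,\Omega$ and the exponents involved.
\end{itemize}

\section{Preliminaries}

Apart from the solvability of the cell problem, we quote two facts on Stokes systems.

\begin{lemma}[Energy estimate; see {\cite[Theorem 2.1]{GS}}]\label{lem:energy}
Let $\e\ge0$, and let $F\in H^{-1}(\Omega)$, $h\in L^2(\Omega)$ and
$g\in H^{1/2}(\partial\Omega)$ satisfy \eqref{a:4}. Then $(\mathbf{DS}_\e)$ has a
unique weak solution in $H^1(\Omega;\R^d)\times L^2(\Omega)/\R$, and
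\[
\|u_\e\|_{H^1(\Omega)}+\|p_\e\|_{L^2(\Omega)/\R}
\le C\big\{\|F\|_{H^{-1}(\Omega)}+\|h\|_{L^2(\Omega)}
+\|g\|_{H^{1/2}(\partial\Omega)}\big\}.
\]
\end{lemma}

\begin{lemma}[Interior estimate; see \cite{GM}]\label{lem:int}
If $\cL_0u+\nabla q=0$ and $\dv u=0$ in $B(x,t)$, then $u$ and $q$ are smooth
there, and
\[
|\nabla^{k+1}u(x)|^2\le C_k\,t^{-2k-d}\int_{B(x,t)}|\nabla u|^2\qquad(k\ge0).
\]
\end{lemma}

We also use the Sobolev embedding, extension and trace theorems, the Whitney
decomposition \cite{St}, and Hardy's inequality in the two forms
\begin{equation}\label{hardy}
\int_0^L|y(s)-y(L)|^2ds\le4\int_0^Ls^2|y'(s)|^2ds,
\qquad
\int_\Omega\frac{|v|^2}{\delta^2}\le C\int_\Omega|\nabla v|^2
\quad(v\in H_0^1(\Omega)).
\end{equation}

\subsection{Correctors and their potentials}

For $1\le k,\gamma\le d$, the correctors
$(\chi_k^\gamma,\pi_k^\gamma)\in H^1_{per}(Y;\R^d)\times L^2_{per}(Y)$ are the
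solutions with mean zero of
\begin{equation}\label{cell}
\cL_1(\chi_k^\gamma+y_ke_\gamma)+\nabla\pi_k^\gamma=0,
\qquad\dv\chi_k^\gamma=0\qquad\text{in }\R^d .
\end{equation}
Their norms in these spaces are at most $C$ (see \cite{GS}). For a matrix $\xi$ we
write $\chi\xi=\chi_k^\gamma\xi_k^\gamma$, and similarly for other quantities
indexed by $k,\gamma$. The homogenized coefficient is given by
$\widehat A\xi=\int_YA(\xi+\nabla\chi\,\xi)$. Testing \eqref{cell} with $\chi\xi'$
gives
\[
\widehat A\xi\cdot\xi'=\int_YA(\xi+\nabla\chi\,\xi)\cdot(\xi'+\nabla\chi\,\xi'),
\]
so $\widehat A$ satisfies \eqref{a:1} and \eqref{a:3}. Define periodic matrix fields
$b_k^\gamma$ by
\begin{equation}\label{b}
b\,\xi=A(\xi+\nabla\chi\,\xi)-(\pi\xi)I-\widehat A\xi .
\end{equation}
Like the $\chi_k^\gamma$, they have mean zero and are divergence free.

\begin{lemma}\label{lem:pot}
Let $V\in L^2_{per}(Y;\R^d)$ have mean zero and $\dv V=0$. There is a periodic
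matrix $E$ with $\|E\|_{H^1(Y)}\le C\|V\|_{L^2(Y)}$ such that the field
\[
[V,\varphi]_i:=V_i^\e\varphi+\e E_{ji}^\e\,\partial_j\varphi
\]
is divergence free for every $\varphi\in C_0^\infty(\R^d)$.
\end{lemma}

\begin{proof}
Let $T$ be the periodic solution with mean zero of $\Delta T=V$, so that
$\dv T=0$. The matrix $E_{ji}=\partial_jT_i-\partial_iT_j$ is skew-symmetric and
$\partial_jE_{ji}=V_i$. Hence $[V,\varphi]_i=\e\,\partial_j(E_{ji}^\e\varphi)$,
and the divergence of this field is zero.
\end{proof}

For a matrix field $V=(V_i^\alpha)$ we form $[V,\varphi]$ for each $\alpha$
separately.

\subsection{Boundary cylinders and translations}

Cover $\partial\Omega$ by finitely many cylinders. After a rigid motion, each has
the form $Z=\{|x'|<l',\ |x_d|<l\}$, and
\[
Z\cap\Omega=\{x\in Z:s(x)>0\},\qquad s(x):=x_d-\vartheta(x'),\qquad
\delta\le s\le C_0\delta\ \text{ in }Z\cap\Omega,
\]
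where $|\vartheta|\le l/2$ and $|\nabla\vartheta|\le M$. Fix functions
$0\le\eta_Z\in C_0^\infty(Z)$ whose sum is $1$ near $\partial\Omega$. Integration
of $\partial_d(\eta_ZG)$ along vertical lines gives
\begin{equation}\label{layer}
\int_{\Omega_t}|G|\le Ct\,\|G\|_{W^{1,1}(\Omega)}\qquad(t>0).
\end{equation}

For a vector $\tau$ we write $Dv=v(\cdot-\tau)-v$. The next lemma will be applied
once to $\cL_0$ and once to $\cL_\e$.

\begin{lemma}[Translation inequality]\label{lem:tr}
Let $a$ be a coefficient satisfying \eqref{a:1}, \eqref{a:3} and $Da=0$. Let
$\eta\ge0$ be a Lipschitz function supported in $Z$, with
$\dist(\supp\eta,\partial Z)>|\tau|$. Suppose that $v\in H^1(Z;\R^d)$ and
$q,\Phi\in L^2(Z\cap\Omega)$ satisfy
\[
-\dv(a\nabla v)+\nabla q=\Phi\ \text{ in }Z\cap\Omega,
\qquad \eta Dv=0\ \text{ a.e. in }Z\setminus\Omega .
\]
Then
\begin{align*}
\int_Z\eta|\nabla Dv|^2
&\le C|\tau|\,\|\nabla v\|_{L^2(Z)}\Big\{\|\nabla\eta\|_{\infty}
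\big(\|\nabla v\|_{L^2(Z)}+\|q\|_{L^2(Z\cap\Omega)}\big)
+\|\eta\Phi\|_{L^2(Z\cap\Omega)}\Big\}\\
&\quad+C\int_{Z\cap\Omega}\eta\,|q|\,|\dv Dv| .
\end{align*}
\end{lemma}

\begin{proof}
Put $W=a\nabla v\cdot\nabla v$. Since $a$ is symmetric and $Da=0$, we have
$a\nabla Dv\cdot\nabla Dv=DW-2a\nabla v\cdot\nabla Dv$ on $\supp\eta$. Therefore
\[
\mu\int_Z\eta|\nabla Dv|^2
\le\int_Z\big(\eta(\cdot+\tau)-\eta\big)W-2\int_Z\eta\,a\nabla v\cdot\nabla Dv .
\]
The first term on the right is at most
$C|\tau|\|\nabla\eta\|_\infty\|\nabla v\|_{L^2(Z)}^2$. By hypothesis,
$\eta\nabla Dv=0$ a.e. outside $\Omega$ and $\eta Dv\in H_0^1(Z\cap\Omega)$.
Testing the equation with $\eta Dv$ gives
\[
\int_Z\eta\,a\nabla v\cdot\nabla Dv=\int_{Z\cap\Omega}
\Big\{\eta\Phi\cdot Dv+\eta q\dv Dv
-(a\nabla v-qI)_i^\alpha\,\partial_i\eta\,Dv^\alpha\Big\}.
\]
It remains to use $\|Dv\|_{L^2(\supp\eta)}\le|\tau|\,\|\nabla v\|_{L^2(Z)}$.
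\end{proof}

\section{$O(\e^{1/2})$ rate for the two-scale expansion}

\begin{lemma}[Layer estimate for $u_0$]\label{lem:u0}
Under the assumptions of Theorem \ref{thm:main}, for every $t>0$,
\begin{equation}\label{u0}
\int_{\Omega_t}|\nabla u_0|^2+t^2\int_{\Omega\setminus\Omega_t}|\nabla^2u_0|^2
\le CtK^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K=1$.

\emph{Step 1: reductions.}
Extend $F$ and $h$ to periodic functions with mean zero on a large cube, keeping
their $L^2$ and $H^1$ norms bounded. By ellipticity the symbol of the system is
invertible at every nonzero frequency. Hence Fourier series give a periodic solution
of $\cL_0v+\nabla\tilde q=F$, $\dv v=h$ with
$\|v\|_{H^2}+\|\tilde q\|_{H^1}\le C$. The trace of $v$ is bounded in
$H^1(\partial\Omega)$, and $v$ satisfies \eqref{u0} by \eqref{layer}. So it
suffices to treat $u=u_0-v$ and $q=p_0-\tilde q$, with $q$ normalized to have mean
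zero. They satisfy
\[
\cL_0u+\nabla q=0,\quad\dv u=0,\qquad
\|u\|_{H^1(\Omega)}+\|q\|_{L^2(\Omega)}+\|u\|_{H^1(\partial\Omega)}\le C .
\]
By Lemma \ref{lem:int}, the functions $u,q$ and their derivatives are bounded at
any fixed distance from $\partial\Omega$, and
\[
t^2\int_{\Omega_{2t}\setminus\Omega_t}|\nabla^2u|^2
\le C\int_{\Omega_{3t}\setminus\Omega_{t/2}}|\nabla u|^2 .
\]
Dyadic summation shows that $\|\delta\nabla^2u\|_{L^2(\Omega)}\le C$, and that the
bound for the second term of \eqref{u0} follows from the bound for the first. Fix a
cylinder $Z$, and put $\eta=\eta_Z$ and $L=\{x\in Z:0<s(x)\le t\}$. It is now enough
to prove, for small $t$, that
\[
J:=\int_L\eta|\nabla u|^2\le Ct .
\]
We work in the coordinates of $Z$, in which the system has the same form.

\emph{Step 2: the pressure.} We claim that
\begin{equation}\label{qJ}
\int_L\eta q^2\le C(t+J).
\end{equation}
In $Z\cap\Omega$ let
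\[
U(x)=\int_l^{x_d}u(x',y)\,dy,\qquad P(x)=\int_l^{x_d}q(x',y)\,dy,
\qquad \mathcal R=\cL_0U+\nabla P .
\]
The top $\{x_d=l\}$ of $Z$ lies at a fixed distance from $\partial\Omega$, so the
derivatives of $U$ and $P$ are bounded there. Since $\partial_d\mathcal R=0$, it
follows that $|\mathcal R|+|\nabla\mathcal R|\le C$ in all of $Z\cap\Omega$. In
particular,
\begin{equation}\label{qU}
|q|\le|\nabla P|\le C(1+|\nabla^2U|).
\end{equation}
Also $\partial_d\nabla^2U=\nabla^2u$, so \eqref{hardy} on vertical lines gives
$\|\nabla^2U\|_{L^2(Z\cap\Omega)}\le C+C\|\delta\nabla^2u\|_{L^2(\Omega)}\le C$.

Set $\sigma_k=\widehat A\nabla\partial_kU-(\partial_kP)I$. Then
$\dv\sigma_k=-\partial_k\mathcal R$ and $|\sigma_k|\le C(1+|\nabla^2U|)$. The
symmetry of $\widehat A$ and the relation $\dv\partial_ku=0$ give the Rellich identity
\[
\partial_d\big(\widehat A\nabla\partial_kU\cdot\nabla\partial_kU\big)
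=2\sigma_k\cdot\nabla\partial_ku
=2\partial_i\big((\sigma_k)_i^\alpha\partial_ku^\alpha\big)
+2\partial_k\mathcal R\cdot\partial_ku .
\]
Multiply by $\eta$ and integrate by parts over $\{s>\lambda\}$, where
$0<\lambda<t$. All functions are smooth up to the boundary of this set, and the
resulting volume integrals are bounded by $C$. Thus
\[
\int_{\{s=\lambda\}}\eta|\nabla^2U|^2dx'
\le C+C\int_{\{s=\lambda\}}\eta\,(1+|\nabla^2U|)\,|\nabla u|\,dx' .
\]
By Young's inequality and \eqref{qU},
$\int_{\{s=\lambda\}}\eta q^2dx'\le C+C\int_{\{s=\lambda\}}\eta|\nabla u|^2dx'$.
Integration in $\lambda$ proves \eqref{qJ}.

\emph{Step 3: the velocity.}
For $x\in Z$ let $G(x)=u(x',\vartheta(x'))$. As the trace of $u$ is bounded in
$H^1(\partial\Omega)$, we have $\|G\|_{H^1(Z)}\le C$ and
$\int_L|\nabla G|^2\le Ct$. Extend $u$ by $G$ to $Z\setminus\Omega$, so that
$\|u\|_{H^1(Z)}\le C$, and take $\tau=te_d$. On $\supp\eta$,
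\[
Du=0\ \text{ where }s\le0,\qquad Du=G-u\ \text{ in }L,
\qquad\dv Du=0\ \text{ where }s>t .
\]
Lemma \ref{lem:tr} and \eqref{qJ} now yield
\[
J\le Ct+2\int_L\eta|\nabla Du|^2\le Ct+C\int_L\eta|q||\dv G|
\le Ct+Ct^{1/2}(t+J)^{1/2}.
\]
Hence $J\le Ct$.
\end{proof}

In particular $u_0\in H^2_{loc}(\Omega)$. For the rest of the paper we set
\begin{equation}\label{wz}
\begin{gathered}
\varphi=S_\e(\psi_{2\e}\nabla u_0)\in C_0^\infty(\Omega;\R^{d\times d}),
\qquad X_\e=\e[\chi_k^\gamma,\varphi_k^\gamma],\\
w_\e=u_\e-u_0-X_\e,\qquad z_\e=p_\e-p_0-\pi^\e\varphi .
\end{gathered}
\end{equation}
For a measurable weight $\omega\ge0$ on $\Omega$, let $\omega^\sharp(x)$ be the
supremum of $\omega$ over $\Omega\cap B(x,3\e)$.

\begin{lemma}\label{lem:res}
We have $w_\e\in H_0^1(\Omega;\R^d)$ and
\begin{equation}\label{eq:w}
\cL_\e w_\e+\nabla z_\e=\dv f,\qquad\dv w_\e=0\qquad\text{in }\Omega,
\end{equation}
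where $f$ satisfies, for every weight $\omega$,
\begin{equation}\label{res}
\int_\Omega|f|^2\omega\le C\int_{\Omega_{4\e}}|\nabla u_0|^2\omega^\sharp
+C\e^2\int_{\Omega\setminus\Omega_{2\e}}|\nabla^2u_0|^2\omega^\sharp .
\end{equation}
Moreover,
\begin{equation}\label{X}
\|X_\e\|_{L^p(\Omega)}\le C\e\|\nabla u_0\|_{L^p(\Omega)}
\qquad\text{for }2\le p<\frac{2d}{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pot}, $X_\e$ is a divergence free element of $H_0^1$, and hence
so is $w_\e$. Subtracting the two systems and using \eqref{b}, we find
\begin{align*}
\cL_\e w_\e+\nabla z_\e
&=\dv\big\{(A^\e-\widehat A)\nabla u_0+A^\e\nabla X_\e-(\pi^\e\varphi)I\big\}\\
&=\dv\big\{(A^\e-\widehat A)(\nabla u_0-\varphi)
+A^\e\big(\nabla X_\e-(\nabla\chi)^\e\varphi\big)+b^\e\varphi\big\}.
\end{align*}
Let $f$ be the last expression in braces minus the divergence free field
$[b_k^\gamma,\varphi_k^\gamma]$. Then \eqref{eq:w} holds, and
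\[
|f|\le C|\nabla u_0-\varphi|
+\varpi^\e\big(\e|\nabla\varphi|+\e^2|\nabla^2\varphi|\big)
\]
for a periodic function $\varpi$ with $\|\varpi\|_{L^2(Y)}\le C$.

Put $H=\psi_{2\e}\nabla u_0$ and $\Theta=|\nabla u_0-H|+\e|\nabla H|$, and extend
$H,\Theta,f,\omega$ by zero. On any ball $B=B(x,\e)$ we have
$\|\varpi^\e\|_{L^2(B)}\le C\e^{d/2}$. Since $\varphi=S_\e H$, we also have
\[
\|H-\varphi\|_{L^2(B)}
+\e^{d/2}\sup_B\big(\e|\nabla\varphi|+\e^2|\nabla^2\varphi|\big)
\le C\e\|\nabla H\|_{L^2(B(x,2\e))} .
\]
It follows that
\[
\int_{B(x,\e)}|f|^2\omega\le C\Big(\sup_{B(x,\e)}\omega\Big)\int_{B(x,2\e)}\Theta^2
\le C\int_{B(x,2\e)}\Theta^2\omega^\sharp .
\]
Integration over $x\in\R^d$ gives $\int|f|^2\omega\le C\int\Theta^2\omega^\sharp$,
and \eqref{res} follows from the properties of $\psi_{2\e}$.

For \eqref{X}, note that $\chi$ and its potentials belong to
$H^1(Y)\subset L^p(Y)$, and that
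$|\varphi|+\e|\nabla\varphi|\le C\e^{-d/p}\|H\|_{L^p(B(x,2\e))}$ on $B$. Thus
$\int_{B(x,\e)}|X_\e|^p\le C\e^p\int_{B(x,2\e)}|H|^p$, and we integrate in $x$ again.
\end{proof}

\begin{thm}\label{thm:H1}
Under the assumptions of Theorem \ref{thm:main},
$\|w_\e\|_{H^1(\Omega)}+\|z_\e\|_{L^2(\Omega)/\R}\le C\e^{1/2}K$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:energy} and \eqref{eq:w}, the left-hand side is at most
$C\|f\|_{L^2(\Omega)}$. Apply \eqref{res} with $\omega=1$, and then \eqref{u0}.
\end{proof}

\section{$O(\e\ln(r_0/\e))$ rate for the velocity in $L^2(\Omega)$}

Given $\Phi\in L^2(\Omega;\R^d)$, let $\phi\in H_0^1(\Omega;\R^d)$ and
$\theta\in L^2(\Omega)$, with $\int_\Omega\theta=0$, solve the adjoint problem
\[
\cL_\e\phi+\nabla\theta=\Phi,\qquad\dv\phi=0\qquad\text{in }\Omega .
\]
Both $\phi$ and $w_\e$ are divergence free, so
$\int_\Omega w_\e\cdot\Phi=\int_\Omega A^\e\nabla w_\e\cdot\nabla\phi
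=-\int_\Omega f\cdot\nabla\phi$. For every positive weight $\omega$ we therefore have
\begin{equation}\label{dual}
\Big|\int_\Omega w_\e\cdot\Phi\Big|^2
\le\int_\Omega|f|^2\omega\ \int_\Omega\frac{|\nabla\phi|^2}{\omega}.
\end{equation}

\begin{lemma}[Layer estimate for the adjoint problem]\label{lem:adj}
Let $\rho:\R^d\to[0,r_0]$ be $1$-Lipschitz. Then, for all $t\ge\e$,
\[
\int_{\Omega_t}\rho|\nabla\phi|^2\le Ct\,\|\Phi\|_{H^{-1}(\Omega)}
\big\{\|\Phi\|_{H^{-1}(\Omega)}+\|\rho\Phi\|_{L^2(\Omega)}\big\},
\]
with $C$ independent of $\rho$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} gives
$\|\nabla\phi\|_{L^2}+\|\theta\|_{L^2}\le C\|\Phi\|_{H^{-1}}$, so we may assume that
$t$ is small. Extend $\phi$ by zero, which keeps it divergence free, and fix a
cylinder $Z$. The set of vectors whose components in the coordinates of $Z$ satisfy
$\nu_d\ge M|\nu'|+C_0$ contains arbitrarily large balls. Hence it contains a vector
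$\nu$ of the period lattice of $A$. Let $\tau=\lceil t/\e\rceil\e\nu$. Then
$DA^\e=0$, $|\tau|\le2|\nu|t$, and
\[
s(x-\tau)\le s(x)-C_0t\qquad\text{for }x\in\supp\eta_Z .
\]
If such an $x$ lies outside $\Omega$ or in $\Omega_t$, then $x-\tau\notin\Omega$.
So on $\supp\eta_Z$ we have $D\phi=0$ outside $\Omega$ and
$\nabla D\phi=-\nabla\phi$ a.e. in $\Omega_t$, while $\dv D\phi=0$ everywhere. Apply
Lemma \ref{lem:tr} with $\eta=\rho\,\eta_Z$ and sum over the cylinders.
\end{proof}

\begin{thm}\label{thm:L2}
Under the assumptions of Theorem \ref{thm:main},
$\|w_\e\|_{L^2(\Omega)}\le C\e\ln(r_0/\e)K$ for $\e\le r_0/2$.
\end{thm}

\begin{proof}
Take $\omega=\e+\delta$, so that $\omega^\sharp\le4\omega$. Split $\Omega$ into
$\Omega_\e$ and the shells $\Omega_{2t}\setminus\Omega_t$ with $t=2^k\e$, $k\ge0$.
At most $C\ln(r_0/\e)$ of these sets are nonempty. The weight is comparable to $\e$
on $\Omega_\e$ and to $t$ on each shell. Hence \eqref{res} and \eqref{u0} give the
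first of the bounds
\[
\int_\Omega|f|^2\omega\le C\e^2\ln(r_0/\e)K^2,\qquad
\int_\Omega\frac{|\nabla\phi|^2}{\omega}\le C\ln(r_0/\e)\|\Phi\|_{L^2(\Omega)}^2,
\]
and Lemma \ref{lem:adj} with $\rho=r_0$ gives the second. Now take $\Phi=w_\e$ in
\eqref{dual}.
\end{proof}

\section{$O(\e)$ rates for the velocity in $L^p(\Omega)$}

We next apply Lemma \ref{lem:adj} with a weight $\rho$ that vanishes on the support
of $\Phi$. Then only the $H^{-1}$ norm of $\Phi$ enters.

\begin{thm}\label{thm:Lp}
If $u_0\in H^2(\Omega;\R^d)$ and $2<p<\frac{2d}{d-2}$, then
$\|w_\e\|_{L^p(\Omega)}\le C_p\,\e\|u_0\|_{H^2(\Omega)}$.
\end{thm}

\begin{proof}
Assume that $\|u_0\|_{H^2(\Omega)}=1$. The range of $p$ allows us to choose $r$ with
\[
\max\Big\{2,\frac{(d-1)p}{d}\Big\}<r<\min\Big\{p,\frac{2(d-1)}{d-2}\Big\}.
\]
Define $m$ by $\frac1m+\frac2r=1$, and put $\beta=\frac dp-\frac{d-1}r$. Then
$m>d-1$ and $\beta>0$. Since $2(r-1)<\frac{2d}{d-2}$, the Sobolev embedding shows
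that $|\nabla u_0|^r$ is bounded in $W^{1,1}(\Omega)$. By \eqref{layer},
\begin{equation}\label{Lr}
\int_{\Omega_{4\e}}|\nabla u_0|^r\le C\e .
\end{equation}

Decompose $\Omega$ into dyadic Whitney cubes, so that a cube $Q$ of side $R$
satisfies $R\le\dist(Q,\partial\Omega)\le CR$. We claim that any $N$ distinct cubes
$Q_1,\dots,Q_N$ of the same side $R$ satisfy
\begin{equation}\label{cubes}
\sum_{j=1}^N\|w_\e\|_{L^p(Q_j)}\le C\e N^{1-1/r}R^\beta .
\end{equation}
Granting this, the $N$-th largest of the numbers $\|w_\e\|_{L^p(Q)}$, among the
cubes of side $R$, is at most $C\e N^{-1/r}R^\beta$. Since $p>r$, the theorem follows:
\[
\int_\Omega|w_\e|^p\le C\e^p\sum_{\text{dyadic }R\le r_0}R^{\beta p}
\sum_{N\ge1}N^{-p/r}\le C\e^p .
\]

To prove \eqref{cubes}, let $\rho=\min\{r_0,\dist(\cdot,\bigcup_jQ_j)\}$, and let
$x_j$ be the center of $Q_j$. For $x\in\Omega_{4\e}$ we have
$R\le4\e+\dist(x,Q_j)$, and so $R+|x-x_j|\le C(\e+\dist(x,Q_j))$. Using
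\eqref{layer} and $m>d-1$, we obtain
\begin{equation}\label{Lm}
\int_{\Omega_{4\e}}\frac{dx}{(\e+\rho)^m}
\le C\sum_{j=1}^N\int_{\Omega_{4\e}}\frac{dx}{(R+|x-x_j|)^{m}}
\le C\e N\int_{\R^d}\frac{dx}{(R+|x|)^{m+1}}\le C\e\Lambda,
\end{equation}
where $\Lambda:=NR^{d-1-m}\ge c$.

Let $\omega=\e/(\e+\rho)$ in $\Omega_{7\e}$ and $\omega=1$ in the rest of $\Omega$.
Then $\omega^\sharp\le1$ everywhere, and $\omega^\sharp\le4\e/(\e+\rho)$ in
$\Omega_{4\e}$. By \eqref{res}, H\"older's inequality, \eqref{Lr} and \eqref{Lm},
\[
\int_\Omega|f|^2\omega
\le C\e\int_{\Omega_{4\e}}\frac{|\nabla u_0|^2}{\e+\rho}+C\e^2
\le C\e^2\Lambda^{1/m}.
\]
Take $\Phi=\sum_j\Phi_j$, where $\Phi_j$ is bounded, is supported in $Q_j$, and has
norm at most $1$ in $L^{p/(p-1)}$. Then $\rho\Phi=0$, and Lemmas \ref{lem:energy}
and \ref{lem:adj} give
\[
\int_\Omega\frac{|\nabla\phi|^2}{\omega}
=\int_\Omega|\nabla\phi|^2+\frac1\e\int_{\Omega_{7\e}}\rho|\nabla\phi|^2
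\le C\|\Phi\|_{H^{-1}(\Omega)}^2 .
\]
To bound the last norm, let $v\in H_0^1(\Omega;\R^d)$. By the Sobolev inequality on
each cube and by \eqref{hardy},
\[
\Big|\int_\Omega\Phi\cdot v\Big|
\le CR^{1-\frac d2+\frac dp}\sum_{j=1}^N
\big(\|\nabla v\|_{L^2(Q_j)}+\|v/\delta\|_{L^2(Q_j)}\big)
\le CN^{\frac12}R^{1-\frac d2+\frac dp}\|\nabla v\|_{L^2(\Omega)} .
\]
Insert these three estimates in \eqref{dual}. As $\frac1{2m}=\frac12-\frac1r$, we get
\[
\Big|\int_\Omega w_\e\cdot\Phi\Big|
\le C\e\Lambda^{\frac1{2m}}N^{\frac12}R^{1-\frac d2+\frac dp}
=C\e N^{1-1/r}R^\beta .
\]
The supremum over all choices of the $\Phi_j$ gives \eqref{cubes}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The estimate \eqref{r:p} is the bound for $z_\e$ in Theorem \ref{thm:H1}. For the
velocity, write $u_\e-u_0=w_\e+X_\e$. Then \eqref{r:L2} follows from Theorem
\ref{thm:L2}, \eqref{X} and Lemma \ref{lem:energy}. For $p>2$, \eqref{r:Lp} follows
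from Theorem \ref{thm:Lp}, \eqref{X} and the Sobolev embedding. Smaller exponents
are covered by H\"older's inequality.
\end{proof}

\section{Failure of the $O(\e)$ rate for the pressure when $d=2$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
Let $\kappa$ be a smooth, nonconstant, $1$-periodic function on $\R$ with
$\kappa(0)=0$ and $|\kappa'|\le1$. Put $a(y)=2+\kappa'(y_1)$ and $A(y)\xi=a(y)\xi$.
For $k=1$, $\gamma=2$, the solution of \eqref{cell} is
\[
\chi_1^2=(0,\lambda(y_1)),\qquad\pi_1^2=0,
\]
where $\lambda$ is the periodic function with mean zero for which $a(1+\lambda')$ is
constant. The matrix $\nabla u_0$ has no other nonzero entry than the one with these
indices. So the left-hand sides of \eqref{r:p} and \eqref{false} both equal
$\Pi:=\|p_\e\|_{L^2(\Omega)}$, where $p_\e$ is taken with mean zero.

Write $u_\e-u_0=(v_1,v_2)\in H_0^1(\Omega;\R^2)$. Testing the first component of the
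system with $v_1$, and using $a\ge1$, gives $\|\nabla v_1\|_{L^2(\Omega)}\le\Pi$.
Since $\partial_2v_2=-\partial_1v_1$ and $v_2=0$ on $\{x_2=0\}$, it follows that
\[
\|v_2\|_{L^2(T)}\le\e\Pi,\qquad T:=(0,1)\times(0,\e).
\]
Fix $\eta\in C_0^\infty(0,1)$ with integral one, and let
$\phi(x)=\e\kappa(x_1/\e)\eta(x_2/\e)$. This function vanishes on $\partial\Omega$,
because $1/\e$ is an integer, and it vanishes in $\Omega\setminus T$. It satisfies
$|\nabla\phi|\le C$ and $|\dv(a^\e\nabla\phi)|\le C/\e$. Testing the second component
of the system with $\phi$, we obtain
\[
\e\int_0^1|\kappa'|^2=\int_\Omega a^\e\partial_1\phi
=\int_Tv_2\dv(a^\e\nabla\phi)+\int_Tp_\e\,\partial_2\phi\le C\e^{1/2}\Pi .
\]
Hence $\Pi\ge c\,\e^{1/2}$.
\end{proof}

\begin{remark}\label{rem:p}
The same $A$ and $\Omega$ show that $C_p$ in \eqref{r:Lp} cannot stay bounded as
$p\to\infty$. Let $v\in C_0^\infty(\Omega)$, and choose the data so that $u_0=(0,v)$
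and $p_0=0$. By \eqref{res} and Lemma \ref{lem:energy}, $w_\e/\e$ is bounded in $H^1$
as $\e\to0$, and hence precompact in $L^2$. Since $\chi_2^2=0$, we also have
$X_\e/\e-(0,\lambda(x_1/\e)\partial_1v)\to0$ in $L^2$. As $\lambda$ has mean zero,
\[
\lambda(x_1/\e)\,\frac{(u_\e-u_0)\cdot e_2}{\e}\rightharpoonup
\Big(\int_0^1\lambda^2\Big)\partial_1v\qquad\text{weakly in }L^2(\Omega),
\]
and $\lambda\not\equiv0$. A constant independent of $p$ would therefore give
$\|\partial_1v\|_{L^\infty}\le C\|v\|_{H^2}$ for all $v\in C_0^\infty(\Omega)$. This
fails in the plane, because $x_1\ln\ln(1/|x|)$ is in $H^2$ near the origin.
\end{remark}

\end{document}
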